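\documentclass[12pt,a4paper]{amsart}
\usepackage[top=35mm, bottom=35mm, left=30mm, right=30mm]{geometry}
\usepackage{mathptmx}
\usepackage{amssymb}
\usepackage[colorlinks=true,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\Fix}{{\rm Fix}}

\begin{document}
\title[Higher rank lattice actions on continua]{Higher rank lattice actions on tree-like and graph-like continua}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\Gamma$ be a higher rank lattice acting by homeomorphisms on a continuum $X$, which need not be locally connected or contain an arc. We prove the following.

(1) If $X$ is hereditarily unicoherent, for instance tree-like, then $\Gamma$ fixes a point or preserves an indecomposable subcontinuum. In particular, $\Gamma$ has a fixed point on every $\lambda$-dendroid.

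(2) If $X$ is hereditarily decomposable and $\check H^1(X;\mathbb Z/2)$ is finite, then the points with finite orbit form an increasing union of invariant subcontinua, on each of which the action is finite.

(3) If $X$ is hereditarily decomposable and graph-like, then the action is finite. Thus Zimmer's rigidity extends from the arc and the circle to all such continua.
\end{abstract}

\maketitle

\section{Introduction}

In this paper a {\it higher rank lattice} is a lattice in a connected simple Lie group of real rank at least two with finite center. Actions are by homeomorphisms, and an action is {\it finite} if its image is a finite group. Zimmer's program predicts that the actions of such a lattice on spaces of small dimension are finite. On the circle, a finite orbit was found by Ghys \cite{Gh} and Burger-Monod \cite{BM}. Finiteness on the arc and the circle is due to Witte-Morris \cite{Wi} in higher $\mathbb Q$-rank and to Deroin-Hurtado \cite{DH} in general.
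\medskip

Dimension one alone does not force rigidity, since every countable residually finite group acts freely on the Menger curve (see \cite[Section 1.B]{DM}). So one would like to know on which curves rigidity survives. Duchesne-Monod obtained finite orbits on dendrites and local dendrites \cite{DM}. Shi-Xu then showed that an action on a nondegenerate dendrite without points of infinite order has a nondegenerate invariant subdendrite on which it is an inverse limit of finite actions \cite{SX1,SX2}. These results concern locally connected curves. For other classes of groups, see \cite{SY,Ve} on uniquely arcwise connected continua and \cite{GM,SWY} on regular curves.
\medskip

Many curves that occur in dynamics, such as attractors and inverse limits of graphs, are not locally connected. We study higher rank lattice actions on these curves, and show that indecomposability is the only obstruction to the rigidity statements below.

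A {\it continuum} is a nonempty compact connected metrizable space. A nondegenerate continuum is {\it decomposable} if it is the union of two proper subcontinua, and {\it indecomposable} otherwise. A continuum is {\it hereditarily decomposable} if it has no indecomposable subcontinuum, and {\it hereditarily unicoherent} if any two subcontinua have connected intersection. Every tree-like continuum is hereditarily unicoherent. A {\it $\lambda$-dendroid} is a continuum with both hereditary properties. Dendroids are the arcwise connected $\lambda$-dendroids, and dendrites are the locally connected ones.

\begin{thm}\label{main1}
Let $\Gamma$ be a higher rank lattice acting on a hereditarily unicoherent continuum $X$. Then every minimal $\Gamma$-invariant subcontinuum of $X$ is either a point or indecomposable. In particular, every action of $\Gamma$ on a $\lambda$-dendroid has a fixed point.
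\end{thm}

For a single homeomorphism of a $\lambda$-dendroid, the existence of a fixed point goes back to Hamilton \cite{Ham}; Ma\'nka extended it to all continuous maps \cite{Ma}.

The next theorem describes the structure of the actions, and allows finitely many holes. It applies to all $\lambda$-dendroids, as these are tree-like \cite{Co}. A {\it constituent} of a space is the union of all the continua through a given point. An {\it $n$-od} is a continuum $K$ with a subcontinuum $C$ such that $K\setminus C$ is the union of $n$ disjoint nonempty relatively open sets.

\begin{thm}\label{main2}
Let $\Gamma$ be a higher rank lattice acting on a hereditarily decomposable continuum $X$ whose \v Cech cohomology group $\check H^1(X;\mathbb Z/2)$ is finite. Then the following hold.

(1) There are $\Gamma$-invariant subcontinua $Y_1\subset Y_2\subset\cdots$, on each of which the action is finite, whose union is the set of all points with finite orbit. If $X$ is a $\lambda$-dendroid, one can take $Y_1=\Fix(\Gamma)$.

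(2) If $Y$ is the closure of $\bigcup_iY_i$, then every constituent of $X\setminus Y$ has infinitely many distinct translates.

(3) If $X$ contains no $n$-od for some $n\geq2$, then the action on $X$ is finite.
\end{thm}

A continuum is {\it graph-like} if it is an inverse limit of copies of one finite graph, with surjective bonding maps. Chainable and circle-like continua are the basic examples. For this class we get the exact analogue of the theorems of Ghys and Deroin-Hurtado.

\begin{thm}\label{main3}
Every action of a higher rank lattice on a hereditarily decomposable graph-like continuum is finite.
\end{thm}

This may be compared with the theorem of Darji-Kato that a homeomorphism of positive entropy on a graph-like continuum forces an indecomposable subcontinuum \cite{DK}. For a higher rank lattice, infinite image is enough.
\medskip

The main difficulty is that a $\lambda$-dendroid may contain no arc, and may have no nonconstant monotone map onto a dendrite, or even onto a dendroid \cite{Ch}. We therefore give up continuity of the quotient. We partition a hereditarily unicoherent continuum canonically into {\it blocks}, which need not be closed. The set of blocks is a median pretree, and each block is a Gromov hyperbolic graph. The theorems of Duchesne-Monod and Deroin-Hurtado control the action on the pretree, and a theorem of Haettel \cite{Hae} controls the action inside a block. Attaching a pretree to a continuum follows Bowditch \cite{Bo}. The use of Helly's property to compress one subcontinuum into another follows \cite[Sections 4 and 5]{DM}.
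\medskip

The second alternative in Theorem \ref{main1} does occur. By \cite{CP}, $SL_n(\mathbb Z)$ embeds in the centralizer of a minimal homeomorphism of the Cantor set. It then acts freely on the suspension, which is hereditarily unicoherent. The hypothesis in Theorem \ref{main2} (3) cannot be dropped either, because every countable group acts faithfully on an infinite star. We do not know whether the cohomological hypothesis is needed in Theorem \ref{main2} (1), and our method does not reach Zimmer's conjecture for surfaces.

\section{General facts about lattices and continua}

Higher rank lattices are finitely generated, and their finite index subgroups are again higher rank lattices. Beyond this, we use only the following known results.

\begin{thm}\label{known}
Let $\Gamma$ be a higher rank lattice.
\begin{itemize}
\item[(R1)] Every order preserving action of $\Gamma$ on a linearly ordered set is trivial \cite[Theorem 1.3]{DH}.
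\item[(R2)] Every action of $\Gamma$ on a dendrite preserves a point or a pair of points \cite[Theorem 1.1]{DM}.
\item[(R3)] No isometric action of $\Gamma$ on a Gromov hyperbolic graph has a loxodromic element, that is, an element $f$ with $\lim_n d(x,f^nx)/n>0$ \cite[Theorem A]{Hae}.
\item[(R4)] Every action of $\Gamma$ on the circle is finite \cite{Gh}, \cite[Theorem 1.5]{DH}.
\end{itemize}
\end{thm}

Item (R1) is stated in \cite{DH} for the real line. The form above follows because a countable group of order automorphisms is left-orderable, and so embeds in ${\rm Homeo}_+(\mathbb R)$. Items (R2) and (R3) are stated in the references for algebraic groups. A finite center does not affect them: one passes to its fixed subdendrite, or to the quotient of its almost fixed set.
\medskip

Let $X$ be a hereditarily unicoherent continuum. Any nonempty intersection of subcontinua of $X$ is a continuum. So for $x,y\in X$ there is a smallest subcontinuum $[x,y]$ containing both, and
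\[ [x,z]\subset[x,y]\cup[y,z]\quad\text{for all }x,y,z\in X.\]

\begin{lem}\label{helly}
Let $X$ be a hereditarily unicoherent continuum.
\begin{itemize}
\item[(1)] A family of pairwise intersecting subcontinua has a common point.
\item[(2)] For disjoint subcontinua $P$ and $Q$, there is a smallest subcontinuum $[P,Q]$ that meets both.
\end{itemize}
\end{lem}
\begin{proof}
(1) If $K_1,K_2,K_3$ intersect pairwise, then $(K_1\cup K_2)\cap K_3$ is connected, so its closed subsets $K_1\cap K_3$ and $K_2\cap K_3$ meet. Induction gives the result for finite families, and compactness gives it in general.

(2) Suppose that $K$ and $K'$ each meet $P$ and $Q$. Then $(K\cup Q\cup K')\cap P$ is connected, so $K\cap K'$ meets $P$. Likewise it meets $Q$. By compactness, the intersection of all subcontinua meeting $P$ and $Q$ still meets both.
\end{proof}

A continuum is {\it irreducible between} $p$ and $q$ if no proper subcontinuum contains both points. The following theorem is due to Kuratowski (see \cite[\S48]{Ku} or \cite{Th}).

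\begin{thm}\label{kur}
Let $J$ be a hereditarily decomposable continuum irreducible between distinct points $p$ and $q$. Then there is a continuous surjection $\varphi:J\to[0,1]$ with $\varphi(p)=0$ and $\varphi(q)=1$ whose fibers are nowhere dense subcontinua of $J$.
\end{thm}

We call $\varphi$ a {\it Kuratowski map} and its fibers the {\it layers} of $J$. Since the fibers are connected, the preimage of a closed interval is a continuum.

\begin{lem}\label{layers}
Let $\varphi:J\to[0,1]$ be a Kuratowski map.
\begin{itemize}
\item[(1)] A subcontinuum $K$ with $\varphi(K)=[s,t]$ and $s<t$ contains $\varphi^{-1}(s,t)$. If $s=0$, it contains $\varphi^{-1}[0,t)$.
\item[(2)] The layers are the maximal nowhere dense subcontinua of $J$. Hence every homeomorphism of $J$ induces a homeomorphism of $[0,1]$.
\item[(3)] If $P,Q$ are disjoint subcontinua of a $\lambda$-dendroid, then $[P,Q]$ has a Kuratowski map equal to $0$ on $[P,Q]\cap P$ and to $1$ on $[P,Q]\cap Q$.
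\end{itemize}
\end{lem}
\begin{proof}
(1) The continuum $\varphi^{-1}[0,s]\cup K\cup\varphi^{-1}[t,1]$ contains $p$ and $q$, so it equals $J$. Moreover, the nowhere dense set $\varphi^{-1}(0)$ lies in the closure of $\varphi^{-1}(0,t)$.

(2) By (1), a subcontinuum not contained in a layer has nonempty interior.

(3) The continuum $[P,Q]$ is irreducible between any of its points $p\in P$ and $q\in Q$. Take the corresponding map $\varphi$. If $\varphi$ had a value $t>0$ on $P$, then $\varphi^{-1}[t,1]$ would be a smaller continuum meeting $P$ and $Q$. The argument for $Q$ is the same.
\end{proof}

A {\it pretree} is a set $T$ together with subsets $\langle a,b\rangle\subset T$ for $a,b\in T$, called {\it intervals}, such that
\begin{itemize}
\item[(T1)] $a,b\in\langle a,b\rangle=\langle b,a\rangle$;
\item[(T2)] if $b\in\langle a,c\rangle$ and $c\in\langle a,b\rangle$, then $b=c$;
\item[(T3)] $\langle a,c\rangle\subset\langle a,b\rangle\cup\langle b,c\rangle$.
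\end{itemize}
It is {\it median} if $\langle a,b\rangle\cap\langle b,c\rangle\cap\langle a,c\rangle$ is never empty; this set is then a single point $m(a,b,c)$. We use three standard facts from \cite{Bo}. Each interval has a linear order, with its two ends as extreme points, which induces its subintervals. A finite subset of a median pretree lies in a finite subset closed under $m$. A finite median pretree is the vertex set of a simplicial tree, with the usual intervals.

\section{Existence of invariant layers}

Shi-Xu proved that a higher rank lattice fixing an end point of a nondegenerate dendrite fixes an arc \cite[Theorem 4.3]{SX2}. The following proposition is the counterpart for $\lambda$-dendroids, with layers in place of points.

\begin{prop}\label{germ}
Let $\Gamma$ be a higher rank lattice acting on a $\lambda$-dendroid $X$. Let $Y$ be an invariant subcontinuum and $W$ an invariant constituent of $X\setminus Y$. Then $W$ contains an invariant subcontinuum. If $X$ is a dendrite, then $W$ contains a fixed point.
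\end{prop}
\begin{proof}
For each continuum $C\subset W$, let $J_C=[Y,C]$ and let $\varphi_C$ be a Kuratowski map of $J_C$ which is $0$ on $J_C\cap Y$ and $1$ on $J_C\cap C$.

\medskip
{\bf Claim.} If $C\subset C'\subset W$ are continua, then there are $t,t'>0$ and a homeomorphism $h:[0,t)\to[0,t')$ with $\varphi_C^{-1}(u)=\varphi_{C'}^{-1}(h(u))$ for $0\leq u<t$.
\medskip

By minimality, $J_{C'}\subset J_C\subset J_{C'}\cup C'$. If $J_{C'}$ were nowhere dense in $J_C$, we would get $J_C\subset C'$, which is impossible as $C'$ misses $Y$. Since $J_{C'}$ meets $Y$, it follows that $\varphi_C(J_{C'})=[0,t]$ with $t>0$. By Lemma \ref{layers} (1), $J_{C'}$ contains the open subset $\varphi_C^{-1}[0,t)$ of $J_C$.

So for $u<t$ the continuum $\varphi_C^{-1}(u)$ is nowhere dense in $J_{C'}$, while every larger subcontinuum of $J_{C'}$ has interior. Thus it is a layer $\varphi_{C'}^{-1}(h(u))$ of $J_{C'}$. The map $h$ is injective, and it is continuous because $\varphi_C$ is a quotient map. Also $h(0)=0$, since $\varphi_C^{-1}(0)$ meets $Y$. This proves the Claim.

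\medskip
Fix $C$ and write $\varphi=\varphi_C$. For $g\in\Gamma$ we have $gJ_C=J_{gC}$, and some continuum in $W$ contains both $C$ and $gC$. By the Claim, there is a germ $h_g$ at $0$ of an increasing homeomorphism such that
\[ g\varphi^{-1}(u)=\varphi^{-1}(h_g(u))\quad\text{for all small }u\geq0.\]
Clearly $h_{gg'}=h_gh_{g'}$.

Take a nonprincipal ultrafilter $\omega$ on $\mathbb N$. The sequences of positive numbers tending to $0$, modulo equality $\omega$-almost everywhere, form a linearly ordered set. The germs $h_g$ act on it preserving the order, and this action is trivial by (R1). Hence each $h_g$ fixes $1/n$ for $\omega$-almost every $n$. As $\Gamma$ is finitely generated, some layer $\varphi^{-1}(1/n)$ is invariant. It lies in the continuum $\varphi^{-1}[1/n,1]\cup C$, which misses $Y$, so it lies in $W$. If $X$ is a dendrite, then $J_C$ is an arc and its layers are points.
\end{proof}

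\begin{prop}\label{pretree action}
Let $\Gamma$ be a higher rank lattice acting on a nonempty median pretree $T$. Then either $\Gamma$ fixes a point of $T$, or there is a nonempty invariant family of intervals, any two of which have at least two common points.
\end{prop}
\begin{proof}
Replacing $T$ by the closure of one orbit under $m$, we may assume that $T$ is countable.

We first embed $T$ in a dendrite. Whenever $\langle a,b\rangle=\{a,b\}$ with $a\neq b$, insert a copy of $\mathbb Q\cap(0,1)$ between $a$ and $b$, and extend the action affinely. For distinct $a,b\in T$, the enlarged interval is a countable dense linear order with two ends. So its Dedekind completion is an arc $D_{ab}$.

For a finite set $F\subset T$ closed under $m$, let $D_F$ be the tree obtained by realizing each edge $ab$ of the simplicial tree on $F$ as $D_{ab}$. If $F\subset F'$, then $D_F$ is a subtree of $D_{F'}$. Let $D$ be the inverse limit of these trees under the first point maps. The bonding maps are monotone, so $D$ is a dendrite \cite[10.36]{Na}. It contains $D_0=\bigcup_FD_F$ as a dense connected subset.

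Each $g\in\Gamma$ gives homeomorphisms $D_F\to D_{gF}$ commuting with the bonding maps. Thus $\Gamma$ acts on $D$, extending its action on $T$. The arc of $D$ between distinct $a,b\in T$ is $D_{ab}$, and $D_{ab}\cap T=\langle a,b\rangle$.

\medskip
{\bf Claim.} $\Gamma$ fixes a point $o\in D_0$.
\medskip

By (R2), $\Gamma$ fixes a point or preserves an arc. By (R1), it acts on an invariant arc through a group of order at most two. So in both cases it fixes a point $z\in D$. Suppose $z\notin D_0$. Then the open set $D\setminus\{z\}$ is connected, hence arcwise connected. Proposition \ref{germ} gives a second fixed point $z'$, and the arc $[z,z']$ is fixed pointwise by (R1). The interior points of this arc separate $D$, so they lie in $D_0$. The Claim follows.

\medskip
If $o\in T$, we are done. Otherwise, consider the intervals $\langle a,b\rangle$ with $o\in D_{ab}$. They form a nonempty invariant family. For two of them, $D_{ab}\cap D_{a'b'}$ is the possibly degenerate arc with ends $m(a,b,a')$ and $m(a,b,b')$. It contains $o\notin T$, so these two ends are distinct. Both belong to $\langle a,b\rangle\cap\langle a',b'\rangle$.
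\end{proof}

\section{Blocks, pretrees and hyperbolic graphs}

In this section $X$ is an arbitrary hereditarily unicoherent continuum.

\begin{defn}
Two points $x,y\in X$ are {\it split} if there are subcontinua $A,B$ with $X=A\cup B$, $x\notin B$ and $y\notin A$. Otherwise we write $x\sim y$. Form the graph with vertex set $X$ in which distinct points $x,y$ are adjacent when $x\sim y$. The vertex sets of its connected components are the {\it blocks} of $X$. Each block carries the graph metric $d$.
\end{defn}

Continua in which any two distinct points are split are the freely decomposable continua of Gordh-Hughes \cite{GH}. The relation $\sim$ is reflexive, symmetric, and invariant under all homeomorphisms of $X$.

\begin{lem}\label{sim}
Let $p,x,y,z\in X$.
\begin{itemize}
\item[(1)] If $x\sim y$ and $z\in[x,y]$, then $z\sim x$ and $z\sim y$.
\item[(2)] If $x$ and $y$ lie in a block $P$, then $[x,y]\subset P$.
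\item[(3)] If $[p,x]=[p,y]$, then $x\sim y$.
\end{itemize}
\end{lem}
\begin{proof}
(1) Suppose that $X=A\cup B$ with $x\notin B$ and $z\notin A$. Then $x\in A$ and $[x,y]\not\subset A$, so $y\notin A$. Thus $x$ and $y$ are split, a contradiction. Hence $z\sim x$, and $z\sim y$ by symmetry.

(2) If $x=x_0\sim\cdots\sim x_n=y$, then $[x,y]\subset\bigcup_i[x_i,x_{i+1}]\subset P$ by (1).

(3) Suppose that $X=A\cup B$ with $x\notin B$ and $y\notin A$. By symmetry we may assume $p\in A$. Then $y\in[p,x]\subset A$, a contradiction.
\end{proof}

\begin{prop}\label{hyperbolic}
Every block is a Gromov hyperbolic graph.
\end{prop}
\begin{proof}
Let $x_0,\dots,x_n$ be a path and put $E_i=[x_i,x_{i+1}]$. These continua cover $[x_0,x_n]$. By Lemma \ref{sim} (1), each point of $E_i$ is within distance $1$ of both $x_i$ and $x_{i+1}$. So $[x_0,x_n]$ lies in the $1$-neighborhood of every path from $x_0$ to $x_n$.

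Now suppose that the path is geodesic, and let $0<i<n$. The closed sets $\bigcup_{j<i}E_j$ and $\bigcup_{k\geq i}E_k$ cover the connected set $[x_0,x_n]$, and both meet it. Hence there is a point
\[ z\in[x_0,x_n]\cap E_j\cap E_k\quad\text{with }j<i\leq k.\]
Then $k+1-j=d(x_j,x_{k+1})\leq2$. This forces $k=i$, so $d(z,x_i)\leq1$.

Thus each vertex of a geodesic is within distance $2$ of every path with the same ends. In particular, geodesic triangles are uniformly thin.
\end{proof}

Let $T$ be the set of blocks. For $P,Q\in T$, choose $p\in P$ and $q\in Q$, and set
\[ \langle P,Q\rangle=\{R\in T: R\cap[p,q]\neq\emptyset\}.\]
This does not depend on the choices, by Lemma \ref{sim} (2) and the inclusion $[p',q']\subset[p',p]\cup[p,q]\cup[q,q']$.

\begin{prop}\label{pretree}
With these intervals, $T$ is a median pretree.
\end{prop}
\begin{proof}
(T1) and (T3) are immediate. Medians exist by Lemma \ref{helly} (1), applied to $[p,q]$, $[q,r]$ and $[p,r]$.

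For (T2), suppose that $Q\in\langle P,R\rangle$ and $R\in\langle P,Q\rangle$ with $Q\neq R$. Fix $p\in P$ and $r\in R$. Choose $q\in Q\cap[p,r]$, and then $r'\in R\cap[p,q]$. We have $q\in[p,r']\cup[r',r]$ and $[r',r]\subset R$, so $q\in[p,r']$. Therefore $[p,q]=[p,r']$. Lemma \ref{sim} (3) gives $q\sim r'$, which contradicts $Q\neq R$.
\end{proof}

\section{Existence of fixed points}

\begin{proof}[Proof of Theorem \ref{main1}]
Minimal invariant subcontinua exist by Zorn's lemma, so the second assertion follows from the first. To prove the first, we may assume that $X$ has no proper invariant subcontinuum. Suppose, for a contradiction, that $X=A\cup B$ with $A$ and $B$ proper subcontinua. Lemma \ref{helly} (1) and minimality give:
\begin{itemize}
\item[($*$)] every member of an invariant family of pairwise intersecting subcontinua equals $X$.
\end{itemize}
Let $T$ be the pretree of blocks of $X$.

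\medskip
{\bf Claim 1.} A block that meets $A\cap B$ has infinite orbit in $T$.
\medskip

By ($*$), there are $g,h\in\Gamma$ with $gA\cap A=\emptyset$ and $hB\cap B=\emptyset$. Then $gA\subset B$, so $f=hg$ satisfies $fA\cap B=\emptyset$. Put $A_n=f^nA$ and $B_n=f^nB$. Then
\[ X=A_n\cup B_n\quad\text{and}\quad A_{n+1}\cap B_n=\emptyset.\]
Suppose $y\in B_n$ and $y\sim z$. Since $y\notin A_{n+1}$ and $y,z$ are not split, we have $z\in B_{n+1}$.

Let $x\in A\cap B$. By the above, a path of length at most $n-1$ starting at $x$ ends in $B_{n-1}$. But $f^nx\in A_n$, which misses $B_{n-1}$. So $d(x,f^nx)\geq n$ whenever $f^nx$ lies in the block of $x$. If this block had finite orbit, its stabilizer would be a higher rank lattice containing a positive power of $f$, and that power would be loxodromic. This contradicts (R3) and Proposition \ref{hyperbolic}.

\medskip
{\bf Claim 2.} Some block has finite orbit in $T$.
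\medskip

By Propositions \ref{pretree action} and \ref{pretree}, we may assume that there is a nonempty invariant family $\mathcal I$ of intervals of $T$, any two of which share two blocks. Consider the invariant family of continua
\[ \mathcal K=\{[p,q]: p\in P,\ q\in Q,\ \langle P,Q\rangle\in\mathcal I\}.\]
Any $K,K'\in\mathcal K$ both meet two distinct blocks $R$ and $S$. By Lemma \ref{sim} (2), there are continua $R_0\subset R$ and $S_0\subset S$, each meeting both $K$ and $K'$. By Lemma \ref{helly} (2), $K\cap K'$ contains $[R_0,S_0]$ and so is nonempty.

Now ($*$) shows that $X=[p,q]$ for some $p,q$. Thus $T$ is a single interval. The set of its ends is invariant, which proves Claim 2.

\medskip
Let $U$ be the union of the blocks with finite orbit. If $P$ and $Q$ are two such blocks, then a finite index subgroup fixes both, and by (R1) it fixes every element of $\langle P,Q\rangle$. Hence $[x,y]\subset U$ for all $x,y\in U$. By Claim 2, the closure of $U$ is then an invariant subcontinuum, so $U$ is dense. Choose $x\in U\setminus A$ and $y\in U\setminus B$. The continuum $[x,y]\subset U$ meets $A\cap B$, contrary to Claim 1.
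\end{proof}

\begin{prop}\label{connected}
If a higher rank lattice $\Gamma$ acts on a $\lambda$-dendroid, then $\Fix(\Gamma)$ is a continuum.
\end{prop}
\begin{proof}
By Theorem \ref{main1}, the closed set $\Fix(\Gamma)$ meets every invariant subcontinuum. Suppose that it is the disjoint union of nonempty closed sets $F_0$ and $F_1$. By Zorn's lemma, there is an invariant subcontinuum $J$ which is minimal among those meeting both. Choose $p\in J\cap F_0$ and $q\in J\cap F_1$. Then $J=[p,q]$.

Let $\varphi$ be a Kuratowski map of $J$. The induced action on $[0,1]$ fixes $0$, so it is trivial by (R1). Thus $\varphi^{-1}(1/2)$ is invariant and contains a fixed point. One of the invariant continua $\varphi^{-1}[0,1/2]$ and $\varphi^{-1}[1/2,1]$ therefore meets both $F_0$ and $F_1$. This contradicts the minimality of $J$.
\end{proof}

\begin{prop}\label{finite}
If a $\lambda$-dendroid $X$ contains no $n$-od for some $n\geq2$, then every action of a higher rank lattice $\Gamma$ on $X$ is finite.
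\end{prop}
\begin{proof}
We may assume that $X$ is nondegenerate. Let $o$ be a fixed point, and order the family $\mathcal J=\{[o,x]:x\neq o\}$ by inclusion.

Let $M$ be the closure of the union of a nonempty chain in $\mathcal J$. Suppose that $M=A\cup B$ with $A,B$ subcontinua containing $o$. Each member of the chain lies in $A$ or in $B$, so all members lie in the same one, which then equals $M$. A theorem of Kuratowski \cite[11.21]{Na} says that a continuum which is not the union of two proper subcontinua containing $o$ is irreducible between $o$ and some other point. Hence $M\in\mathcal J$. By Zorn's lemma, the maximal members of $\mathcal J$ cover $X$.

Suppose that $J_i=[o,z_i]$, $1\leq i\leq n$, are distinct maximal members. Then $z_i\notin J_j$ for $i\neq j$. The set $C=\bigcup_{i\neq j}(J_i\cap J_j)$ is a continuum, and the sets $J_i\setminus C$ are nonempty, disjoint and open in $\bigcup_iJ_i$. This is an $n$-od. So there are fewer than $n$ maximal members, and a finite index subgroup $\Lambda$ preserves each of them.

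Let $J$ be one of them, with Kuratowski map $\varphi$ and $\varphi(o)=0$. The layer $\varphi^{-1}(1)$ is $\Lambda$-invariant, so it contains a $\Lambda$-fixed point $q$. By Proposition \ref{connected}, $\Lambda$ fixes $[o,q]$ pointwise. This continuum contains the dense subset $\varphi^{-1}(0,1)$ of $J$, so it equals $J$. Hence $\Lambda$ acts trivially on $X$.
\end{proof}

\section{Proofs of the structure and finiteness theorems}

Write $H(Z)=\check H^1(Z;\mathbb Z/2)$. Let $X$ be a hereditarily decomposable continuum with $H(X)$ finite. Every compact metric space of dimension at least two contains an indecomposable continuum \cite{Maz}, so $\dim X\leq1$. Consequently the restriction $H(Z)\to H(Z')$ is surjective for all closed sets $Z'\subset Z\subset X$.

For intersecting subcontinua $A,B$ of $X$, the Mayer-Vietoris sequence reads
\begin{equation}\label{MV}
0\to\widetilde H^0(A\cap B;\mathbb Z/2)\to H(A\cup B)\to H(A)\oplus H(B).
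\end{equation}
So $A\cap B$ has finitely many components, and $H(A\cup B)\neq0$ if it has more than one. In particular, a subcontinuum $K$ with $H(K)=0$ is a $\lambda$-dendroid.

\begin{defn}
A {\it loop} of $X$ is a closed set $Z$ such that $H(Z)\neq0$ and $H(Z')=0$ for every proper closed subset $Z'$ of $Z$.
\end{defn}

A loop is a continuum, and all its proper subcontinua are $\lambda$-dendroids.

\begin{lem}\label{loops}
The continuum $X$ has finitely many loops, and at least one if $H(X)\neq0$.
\end{lem}
\begin{proof}
If $H(X)\neq0$, choose a closed set $Z_0$ for which $H(Z_0)$ is nonzero and of least possible order. For closed $Z\subset Z_0$, either $H(Z)=0$ or $H(Z_0)\to H(Z)$ is an isomorphism. By continuity of \v Cech cohomology and Zorn's lemma, there is a minimal $Z$ of the second kind. It is a loop.

If $Z\neq Z'$ are loops, then $H(Z\cap Z')=0$. By Mayer-Vietoris, $H(X)\to H(Z)\oplus H(Z')$ is surjective. So distinct loops give distinct kernels in the finite group $H(X)$.
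\end{proof}

\begin{lem}\label{loop finite}
Every action of a higher rank lattice on a loop $Z$ of $X$ is finite.
\end{lem}
\begin{proof}
We first construct a circular analogue of the Kuratowski map. Write $Z=A\cup B$ with $A,B$ proper subcontinua. By \eqref{MV}, $A\cap B$ has two distinct components $P$ and $Q$. Let $J=[P,Q]$, formed in the $\lambda$-dendroid $A$, and let $\varphi$ be its Kuratowski map as in Lemma \ref{layers} (3). Since $J\cap B$ is disconnected, $H(J\cup B)\neq0$, and so $Z=J\cup B$.

The set $J\cap B$ has finitely many components. If their images covered $[0,1]$, then by Lemma \ref{layers} (1), $B$ would contain all but finitely many layers of $J$. It would then contain $J$, which is impossible as $B\neq Z$. So there are $0<s<t<1$ such that $M=\varphi^{-1}[s,t]$ misses $B$. The set
\[ R=B\cup\varphi^{-1}[0,s]\cup\varphi^{-1}[t,1]\]
is a proper subcontinuum of $Z$, and $R\cap M=\varphi^{-1}(s)\cup\varphi^{-1}(t)$. Let $J'=[\varphi^{-1}(s),\varphi^{-1}(t)]$, formed in $R$, with Kuratowski map $\psi$ as in Lemma \ref{layers} (3). Since $J'\cap M$ is disconnected, $Z=J'\cup M$.

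Form a circle $\mathbb S$ from disjoint copies of $[s,t]$ and $[0,1]$ by identifying $s$ with $0$ and $t$ with $1$. The maps $\varphi|M$ and $\psi$ combine to a continuous surjection $\Phi:Z\to\mathbb S$ whose fibers are nowhere dense continua. Call a closed arc of $\mathbb S$ {\it small} if it avoids the two gluing points. By Lemma \ref{layers} (1), a continuum mapped onto a small arc $I$ contains the open set $\Phi^{-1}({\rm int}\,I)$.

By boundary bumping, a continuum with nondegenerate image contains a continuum mapped onto a small arc, and so has interior. Therefore the fibers of $\Phi$ are the maximal nowhere dense subcontinua of $Z$, and the action descends to $\mathbb S$.

By (R4), a finite index subgroup $\Lambda$ preserves every fiber. Let $I$ be a small arc. By Proposition \ref{connected}, the fixed set of $\Lambda$ in the $\lambda$-dendroid $\Phi^{-1}(I)$ is a continuum. By Theorem \ref{main1}, it meets every fiber over $I$. So it contains $\Phi^{-1}({\rm int}\,I)$. These open sets have dense union in $Z$, and hence $\Lambda$ acts trivially.
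\end{proof}

\begin{prop}\label{collapse}
Let $\Gamma$ be a higher rank lattice acting on $X$. Then there are a finite index normal subgroup $\Gamma_0$, an action of $\Gamma_0$ on a $\lambda$-dendroid $X_0$, and a $\Gamma_0$-equivariant continuous surjection $\pi:X\to X_0$ with connected fibers, such that $\Gamma_0$ fixes every nondegenerate fiber pointwise.
\end{prop}
\begin{proof}
We use induction on the order of $H(X)$. If $X$ is a $\lambda$-dendroid, in particular if $H(X)=0$, take $\Gamma_0=\Gamma$ and $\pi={\rm id}$. Otherwise, Lemmas \ref{loops} and \ref{loop finite} give a loop $Z$ fixed pointwise by a finite index subgroup $\Lambda$. Then $\Lambda$ acts on $X/Z$, and
\[ H(X/Z)\cong\ker\big(H(X)\to H(Z)\big)\]
has smaller order than $H(X)$.

Moreover, $X/Z$ is hereditarily decomposable. Indeed, if $K\subset X/Z$ were indecomposable, then a minimal subcontinuum of $X$ mapping onto $K$ would be indecomposable too. Apply the induction hypothesis to $X/Z$, compose the two maps, and pass to a finite index subgroup which is normal in $\Gamma$.
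\end{proof}

\begin{proof}[Proof of Theorem \ref{main2}]
Take $\Gamma_0$ and $\pi:X\to X_0$ from Proposition \ref{collapse}, with $\Gamma_0=\Gamma$ if $X$ is a $\lambda$-dendroid.

\medskip
(1) Let $\Gamma_i$ be the intersection of $\Gamma_0$ with all subgroups of $\Gamma$ of index at most $i$. As $\Gamma$ is finitely generated, $\Gamma_i$ is a normal subgroup of finite index. Put $Y_i=\Fix(\Gamma_i)$. These sets are invariant, carry finite actions, and increase to the set of points with finite orbit. Each $Y_i$ is the preimage under $\pi$ of the fixed set of $\Gamma_i$ in $X_0$. So it is a continuum by Proposition \ref{connected}.

\medskip
(2) The nondegenerate fibers of $\pi$ lie in $Y$. Hence $\pi$ maps $X\setminus Y$ homeomorphically onto $X_0\setminus\pi(Y)$. Suppose that a constituent $W$ of $X\setminus Y$ has finitely many translates. Then a finite index subgroup $\Lambda$ of $\Gamma_0$ preserves $\pi(W)$. By Proposition \ref{germ} and Theorem \ref{main1}, $\Lambda$ fixes a point of $\pi(W)$. So $W$ contains a point with finite orbit, contrary to the definition of $Y$.

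\medskip
(3) Since $\pi$ has connected fibers, the preimage of an $n$-od is an $n$-od. So $X_0$ contains no $n$-od. By Proposition \ref{finite}, a finite index subgroup of $\Gamma_0$ acts trivially on $X_0$, and therefore on $X$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main3}]
Let $X$ be hereditarily decomposable and an inverse limit of copies of a simplicial graph $G$ with $e\geq1$ edges. By continuity of \v Cech cohomology, the order of $H(X)$ is at most that of $H(G)$. By Theorem \ref{main2} (3), it remains to show that $X$ contains no $n$-od for $n=4e+1$.

An $n$-od provides continua $K_1,\dots,K_n$ with a common point, and points $z_i\in K_i\setminus\bigcup_{j\neq i}K_j$. Choose a projection $p:X\to G$ with fibers so small that $p(z_i)\notin p(K_j)$ for all $i\neq j$. Five of the points $p(z_i)$ lie on one edge, say $p(z_1),\dots,p(z_5)$ in this order. The connected set $p(K_2)$ then lies strictly between $p(z_1)$ and $p(z_3)$, and $p(K_4)$ lies strictly between $p(z_3)$ and $p(z_5)$. This contradicts $K_2\cap K_4\neq\emptyset$.
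\end{proof}

\end{document}
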